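\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\st}{\mathbf{S}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother

\title{The depth of singularities of geometric cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper determines how deeply nested the singularities of a cycle for
integral homology have to be. Bunke, Kreck and Schick \cite{BKS} obtain their
model $\widehat{SH}^k(X)$ of smooth integral cohomology by admitting
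stratifolds \cite{K} of arbitrary depth as cycles. Some singularities are
needed. By Thom \cite{T}, an $n$-dimensional homology class of a closed oriented
$(n+k)$-manifold is represented by a map from a manifold if $n\le 6$ or
$k\le 2$, but not in general. We show that depth
$$
D(n,k):=\max\bigl\{0,\ \min\{\,k-2,\ \lfloor\log_3(n+2)\rfloor-1\,\}\bigr\}
$$
always suffices, and that for every $n$ and $k$ some class requires it (Theorem
\ref{main}). Thom's range is the case $D=0$. Cones on manifolds suffice
precisely if $n\le 24$ or $k\le 3$, depth two suffices precisely if $n\le 78$ or
$k\le 4$, and no fixed depth suffices for all classes. We also find the least
depth of each individual class: it is its filtration in the Conner--Smith
spectral sequence \cite{CS} with $2$ inverted (Theorem \ref{char}).

The failure of realization by manifolds is usually measured by multiplicities
(see \cite{R} and the references there) or by the size of the singular set, for
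which codimension $5$ is optimal (see \cite{ABCD}, and \cite{AST} for Thom's
examples in the language of stratifolds). Closest to our subject is the work of
Sullivan \cite{Su} and Baas \cite{Ba}, who represent all classes by cycles which
near each stratum are a product of the stratum with cones on manifolds. For
these special cycles it is known that Milnor operations detect the strata
(compare \cite{Y}), and a dimension count bounds the depth logarithmically, as
it does the projective dimension in \cite{JW}. The new points here are that
arbitrary links, arbitrarily twisted along the strata, never permit a smaller
depth, that the codimension alone bounds the depth, and the exact thresholds.
Our main tools are Wilson's splitting theorem \cite{W} and the integral
Brown--Gitler spectra \cite{GJM,CDGM}.

\section{Stratifolds and their depth}

We need little of the theory of \cite{K}. An $n$-dimensional stratifold $\st$ is
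in particular a locally compact metrizable space which is decomposed into smooth
manifolds $\st^e$ of dimensions $e=0,\dots,n$, its strata, such that the skeleta
$\st^0\cup\dots\cup\st^e$ are closed. It is \emph{oriented} if $\st^{n-1}$ is
empty and $\st^n$ is oriented. The stratifolds of \cite{BKS} are moreover
\emph{regular}, i.e.~locally trivial along the strata.

Our lower bounds do not use regularity. The cycles which we construct are
\emph{join-like}: locally they have the form
$\bbR^a\times CV_1\times\dots\times CV_j$, where the $CV_i$ are open cones on
closed manifolds. In particular they are regular. As in \cite{BKS}, cycles are
mapped to the ambient space and need not be embedded.

\begin{definition}
A \emph{layering of length $d$} of an $n$-dimensional stratifold $\st$ is a
chain of closed subsets
$$
\st=\st_0\supseteq\st_1\supseteq\dots\supseteq\st_d\supseteq\st_{d+1}=\emptyset
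$$
such that $\st_1=\st\setminus\st^n$, and such that every point of
$\st_j\setminus\st_{j+1}$ has a neighborhood in $\st_j$ which is an open subset
of a stratum. The \emph{depth} of $\st$ is the least length of a layering. A
layering is \emph{thin} if for all $j\ge1$ the set $\st_j$ has codimension at
least $3^{j+1}-j-3$. These numbers are $5,22,75,\dots$.
\end{definition}

Thus $\st_j\setminus\st_{j+1}$ is a finite topological sum of manifolds, and
$\dim\st_j$ means the largest dimension of a stratum which meets $\st_j$.
Stratifolds of depth zero are manifolds. For a Thom--Mather pseudomanifold we
recover the usual depth, the largest $d$ for which there are distinct connected
strata $U_0,\dots,U_d$ with $U_{i+1}\subset\overline{U_i}$.

A compact stratifold need not be a CW complex. In order to use generalized
homology we place it in Euclidean space.

\begin{lemma}
A compact stratifold $\st$ has a topological embedding into some $\bbR^N$ which
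is a smooth embedding on each stratum.
\end{lemma}

\begin{proof}
For each $e$ choose a smooth embedding
$g_e\colon\st^e\to\bbR^{N_e}\setminus\{0\}$ which tends to $0$ at infinity, and
extend it by zero to the $e$-skeleton. Now extend it over the higher skeleta,
one at a time. At each step use Tietze's theorem, and then make the extension
smooth on the new stratum by an approximation whose error tends to zero at
infinity. The map $(g_0,\dots,g_n)$ is injective, since $g_e$ separates the
points of $\st^e$ from each other and from all lower strata. It is an immersion
on $\st^e$ because $g_e$ is.
\end{proof}

For a spectrum $E$ and a locally closed set $A\subseteq\bbR^N$ put
$$
E_n[A]:=E^{N-n}(O,O\setminus A),
$$
where $O$ is any open set in which $A$ is closed. If $A'\subseteq A$ is closed,
we have a long exact sequence
\begin{equation}\label{loc}
\dots\to E_n[A']\to E_n[A]\to E_n[A\setminus A']\to E_{n-1}[A']\to\cdots.
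\end{equation}
For a submanifold $U$, the group $E_n[U]$ is the reduced cohomology in degree
$N-n$ of the Thom space of the normal bundle. Together with \eqref{loc} this
shows that, for ordinary homology with any coefficients,
\begin{equation}\label{dimvan}
H_i[\st_j]=0\qquad\text{if } i>\dim\st_j .
\end{equation}

Let $\st$ be compact and oriented. By \eqref{loc} and \eqref{dimvan} we have
$H_n[\st]=H_n[\st^n]$, so the orientation gives a fundamental class
$[\st]\in H_n[\st]$. A map $f\colon\st\to X$ to a finite CW complex extends to a
compact manifold neighborhood $V$ of $\st$ in $\bbR^N$. It therefore induces a
map
$$
f_*\colon E_n[\st]\to E^{N-n}(V,\partial V)\cong E_n(V)\to E_n(X)
$$
which is natural in $E$. The class represented by the cycle $(\st,f)$ is
$f_*[\st]$.

\begin{definition}
The \emph{depth} of $x\in H_n(X;\bbZ)$ is the least depth of a compact oriented
stratifold $\st$ for which there is a map $f\colon\st\to X$ with $f_*[\st]=x$.
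\end{definition}

\section{A tower of obstructions}\label{sec:tower}

Fix an odd prime $p$. We work with module spectra over $R:=MU_{(p)}$, as in
\cite[Chapter V]{EKMM}. Write
$$
\pi_*R=\bbZ_{(p)}[v_1,v_2,\dots][x_m\mid m\ne p^i-1],
$$
where $v_i$ is Hazewinkel's generator of degree $2p^i-2$ and $x_m$ has degree
$2m$. Killing the $x_m$ gives $BP$. Killing in addition the $v_i$ with $i>t$
gives $\BPn{t}$, and $H:=\BPn{0}$ is the Eilenberg--MacLane spectrum of
$\bbZ_{(p)}$.

Hence $H$ is the smash product over $R$ of $BP$ with the modules $R/v_i$, each
of which has two cells, in dimensions $0$ and $2p^i-1$. It is therefore built
from pieces
$$
e_I\simeq\Sigma^{\|I\|}BP,\qquad \|I\|:=\sum_{i\in I}(2p^i-1),
$$
one for each finite set $I$ of positive integers. A family of such sets which is
closed under passage to subsets spans a subcomplex, namely the homotopy colimit
of the modules $BP/(v_i\mid i\in I)$ over the family.

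\begin{definition}
Let $K_j\subseteq H$ be the subcomplex spanned by the $e_I$ with $|I|\le j$, and
put $C_j:=H/K_{j-1}$. We obtain maps of $R$-modules
$$
H=C_0\to C_1\to C_2\to\cdots.
$$
The composition $o_j\colon H\to C_j$ is the \emph{$j$-th obstruction} at $p$.
\end{definition}

\begin{lemma}\label{blocks}
There is a filtration $C_j=G_j\supseteq G_{j+1}\supseteq\cdots$ such that the
connectivity of $G_t$ tends to infinity and
$$
G_t/G_{t+1}\simeq\bigvee_{|I|=j,\ \max I=t}\Sigma^{\|I\|}\BPn{t},
$$
where $\max\emptyset=0$. For each $I$ in this wedge the standard map
$\Sigma^{\|I\|}BP\to\Sigma^{\|I\|}\BPn{t}$ has a lift to $G_t$ which becomes
null in $C_{j+1}$.
\end{lemma}

\begin{proof}
The module $C_j$ consists of the pieces $e_J$ with $|J|\ge j$. Let $t(J)$ be the
$j$-th smallest element of $J$, and $t(J)=0$ if $j=0$. Passing to a subset with
at least $j$ elements cannot decrease $t(J)$. Therefore the pieces with
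$t(J)\ge t$ span a subcomplex $G_t$ of $C_j$. For $t\ge1$ they have
$\|J\|\ge 2p^t-1$.

The sets with $t(J)=t$ are the unions $J=I\cup J'$ with $|I|=j$, $\max I=t$ and
$J'\subseteq\{t+1,t+2,\dots\}$. If we remove an element of $I$ from $J$, then
either fewer than $j$ elements remain or $t(J)$ increases. So $G_t/G_{t+1}$ is a
wedge over $I$. The summand of $I$ is the smash product of $BP/(v_i\mid i>t)$
with the top cells of the $R/v_i$ for $i\in I$, which is
$\Sigma^{\|I\|}\BPn{t}$. The required lift is the inclusion of $e_I$. It exists
because all pieces indexed by proper subsets of $I$ are collapsed in $C_j$, and
$e_I$ itself is collapsed in $C_{j+1}$.
\end{proof}

Put $c_j:=\|\{1,\dots,j\}\|=2(p+\dots+p^j)-j$. For $p=3$ this is $3^{j+1}-j-3$.
Composing $o_j$ with the projection to $G_j/G_{j+1}$ gives
$$
\Delta_j\colon H\to\Sigma^{c_j}\BPn{j}.
$$
This map projects each of $R/v_1,\dots,R/v_j$ to its top cell. The Bockstein
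operation of $v_i$ on $H\bbF_p=BP/(p,v_1,v_2,\dots)$ is the first $k$-invariant
of connective Morava $K$-theory, which is a unit multiple of Milnor's operation
$Q_i$ \cite{BM}. Writing $\rho$ for the maps $\BPn{t}\to H\bbF_p$, we thus have,
up to a unit,
\begin{equation}\label{milnor}
\rho\circ\Delta_j=Q_1\cdots Q_j\circ\rho .
\end{equation}

Wilson's splitting theorem \cite[Theorem 5.4]{W} implies that for every CW
complex $Y$ the map
\begin{equation}\label{wilson}
BP^m(Y)\to\BPn{t}^m(Y)\quad\text{is onto if }\ m\le 2(1+p+\dots+p^t).
\end{equation}
Here, and in the next statement, it is essential that $Y$ is a space and not
merely a spectrum.

\begin{proposition}\label{vanish}
Let $Y$ be a finite-dimensional CW complex. If $k\le j+2$, then the map
$C_j^k(Y)\to C_{j+1}^k(Y)$ is zero.
\end{proposition}

\begin{proof}
We show by downward induction on $t$ that $G_t^k(Y)\to C_{j+1}^k(Y)$ is zero.
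For large $t$ the source vanishes. Let $z\in G_t^k(Y)$. Its image in
$G_t/G_{t+1}$ has components $z_I\in\BPn{t}^{k+\|I\|}(Y)$. As $I$ is a
$j$-element subset of $\{1,\dots,t\}$, we have
$$
k+\|I\|=k-j+2\sum_{i\in I}p^i\le 2(1+p+\dots+p^t).
$$
By \eqref{wilson} each $z_I$ lifts to $BP$. Map these lifts to $G_t^k(Y)$ using
Lemma \ref{blocks}, and subtract them from $z$. This does not change the image
in $C_{j+1}^k(Y)$, and the difference comes from $G_{t+1}^k(Y)$.
\end{proof}

\begin{remark}
For $j=1$ and $k\le-2$ this is a form of Quillen's theorem \cite{Q} that the
cobordism of a space has no generators of negative degree. The combination of
$\Delta_j$ with \eqref{wilson} in degree $k=j+2$ was used by Tamanoi \cite{Ta}
to construct $BP$-classes of $K(\bbZ,j+2)$.
\end{remark}

\section{The obstructions of a stratifold}

We keep the odd prime $p$. Oriented vector bundles are $R$-orientable, because
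the $p$-local homology of $BSO$ is free and concentrated in even degrees. The
resulting Thom and Poincar\'e duality isomorphisms commute with maps of
$R$-modules.

\begin{lemma}\label{stratum}
If $U\subseteq\bbR^N$ is a submanifold of dimension $e\le n+j+2$, then the map
$(C_j)_n[U]\to(C_{j+1})_n[U]$ is zero.
\end{lemma}

\begin{proof}
If $U$ is orientable, the Thom isomorphism identifies this map with
$C_j^{e-n}(U)\to C_{j+1}^{e-n}(U)$, and Proposition \ref{vanish} applies. In
general we pull the normal bundle back to the orientation covering of $U$, where
the same argument works. The transfer followed by the projection is a stable
self-map of the Thom space which induces multiplication by $2$ in homology, so
it is a $p$-local equivalence. Hence the pull-back is injective in
$C_{j+1}$-cohomology, and the claim follows for $U$.
\end{proof}

\begin{proposition}\label{lower}
Let $x\in H_n(X;\bbZ)$ be represented by $(\st,f)$, and choose a layering of
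$\st$ of length $d$. Then
\begin{enumerate}
\item $o_{d+1}(x)=0$;
\item if $j\le d$ and $Q_1\cdots Q_j\rho(x)\neq0$, then $\dim\st_j\ge n-c_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that $o_j[\st]\in(C_j)_n[\st]$ is the image of a class
$z_j\in(C_j)_n[\st_j]$. For $j=0$ take $z_0=[\st]$. Given $z_j$, consider its
image in $(C_{j+1})_n[\st_j]$. The set $\st_j\setminus\st_{j+1}$ is a finite
topological sum of submanifolds of dimension at most $n$. By Lemma \ref{stratum}
the image of $z_j$ restricts to zero on it. By \eqref{loc} this image comes from
a class $z_{j+1}\in(C_{j+1})_n[\st_{j+1}]$, which proves the claim.

The first assertion follows since $\st_{d+1}$ is empty. By \eqref{milnor}, the
class $Q_1\cdots Q_j\rho(x)$ comes from $(H\bbF_p)_{n-c_j}[\st_j]$. So the
second assertion follows from \eqref{dimvan}.
\end{proof}

\begin{remark}
The proof uses nothing about the way in which the strata fit together, and it
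works for every class in $H_n[\st]$. It therefore also applies to Whitney
stratified cycles with multiplicities, for instance to subanalytic ones. It does
use that the strata are smooth.
\end{remark}

\section{Depth as the Conner--Smith filtration}

We recall a construction from \cite[Sections 2--4]{CS}. Every finite spectrum
receives a map which is onto in $MU_*$ from a finite spectrum with free integral
homology. Starting with $X_0=\Sigma^\infty X_+$, we obtain cofiber sequences
$$
A_i\to X_i\to X_{i+1}
$$
in which $H_*(A_i;\bbZ)$ is free and $X_i\to X_{i+1}$ is zero in $MU_*$. Put
$$
F_dH_n(X):=\ker\bigl(H_n(X;\bbZ)\to H_n(X_{d+1};\bbZ)\bigr).
$$
This is the filtration by homological degree which belongs to the spectral
sequence $\operatorname{Tor}^{MU_*}_{*,*}(MU_*(X),\bbZ)\Rightarrow H_*(X;\bbZ)$.

\begin{theorem}\label{char}
Let $X$ be a finite CW complex, $x\in H_n(X;\bbZ)$ and $d\ge0$. The following
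are equivalent.
\begin{enumerate}
\item\label{c1} The class $x$ has depth at most $d$.
\item\label{c2} At every odd prime we have $o_{d+1}(x)=0$.
\item\label{c3} For some $a\ge0$ we have $2^ax\in F_dH_n(X)$.
\item\label{c4} The class $x$ is represented by a join-like stratifold with a
thin layering of length $d$.
\end{enumerate}
\end{theorem}

The cycles in \ref{c4} come from bordism with singularities \cite{Ba}. Fix an
odd prime $p$ and closed stably complex manifolds $V_i$ which represent unit
multiples of the $v_i$. An $n$-cycle with singularities $V_1,V_2,\dots$ consists
of compact stably complex manifolds with corners $W(I)$ of dimension $n-\|I\|$,
together with maps to $X$. The boundary of $W(I)$ is a union of faces which are
compatibly identified, over $X$, with $W(I\cup\{i\})\times V_i$ for $i\notin I$.
Let $M^\infty_*(X)$ be the bordism group of these cycles, localized at $p$. Baas
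shows that this is a homology theory, and that adding one singularity $V$ gives
a long exact sequence in which the third map is multiplication by $[V]$. In
particular $M^\infty_*=\pi_*R/(v_1,v_2,\dots)$.

Gluing the products of the $W(I)$ with the closed cones on the $V_i$, $i\in I$,
gives an oriented join-like stratifold over $X$. Its fundamental class defines
the transformation $M^\infty\to H$. The stratum which belongs to $I$ has
codimension $\|I\|$. So the strata with $|I|\ge j$ form the sets $\st_j$ of a
layering, which is thin because $p\ge3$.

Define $M^d_*(X)$ by requiring $W(I)=\emptyset$ for $|I|>d$, in cycles and in
bordisms. The layering then has length $d$. The condition is preserved by
cutting along hypersurfaces, by gluing and by products with manifolds. Hence, by
the same proof as for $M^\infty$, each $M^d$ is a homology theory with an
external product with $MU$. We have $M^0=R$, and exact sequences of coefficients
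\begin{equation}\label{couple}
\dots\to M^{d-1}_*\to M^d_*\xrightarrow{s}\Lambda^d_*
\xrightarrow{\partial}M^{d-1}_{*-1}\to\cdots,\qquad
\Lambda^d_*:=\bigoplus_{|I|=d}\pi_{*-\|I\|}R .
\end{equation}
Here $s$ takes the closed manifolds $W(I)$ with $|I|=d$, and $\partial$
multiplies the $I$-th component with the join of the $V_i$, $i\in I$. As in
\cite{Ba}, exactness is seen by removing or inserting the product neighborhoods
of the deepest strata. The deepest strata of the join are the $V_i$ themselves.
So $(\Lambda^\bullet,s\partial)$ is the Koszul complex of the regular sequence
$[V_1],[V_2],\dots$, and it is exact at $\Lambda^d$ for $d>0$.

\begin{lemma}\label{layers}
Let $Y$ be a finite spectrum which has a filtration with $d+1$ quotients, all
with free integral homology. Then $M^d_*(Y)\to M^\infty_*(Y)$ is onto.
\end{lemma}

\begin{proof}
We first show that the kernel of $M^j_*\to M^\infty_*$ dies in $M^{j+1}_*$.
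Suppose that $z\in M^j_*$ dies in $M^e_*$ with $e\ge j+2$. Its image in
$M^{e-1}_*$ has the form $\partial\lambda$. Since this image comes from
$M^{e-2}_*$, we have $s\partial\lambda=0$. By exactness of the Koszul complex
$\lambda$ lies in the image of $s$, so $\partial\lambda=0$. Thus $z$ already
dies in $M^{e-1}_*$, and we repeat.

Let $A$ be a finite spectrum with free homology. Then $MU_*(A)$ is free, and
induction over a minimal cell structure shows that
$M^j_*\otimes_{MU_*}MU_*(A)\to M^j_*(A)$ is an isomorphism for $j\le\infty$.
Consequently $M^0_*(A)\to M^\infty_*(A)$ is onto, and the kernel of
$M^j_*(A)\to M^\infty_*(A)$ dies in $M^{j+1}_*(A)$.

This settles $d=0$. For $d>0$ choose a cofiber sequence $A\to Y\to Y'$, where
$A$ has free homology and $Y'$ has $d$ filtration quotients. Let
$y\in M^\infty_*(Y)$. By induction its image in $M^\infty_*(Y')$ lifts to some
$z\in M^{d-1}_*(Y')$. The boundary of $z$ in $M^{d-1}_{*-1}(A)$ vanishes in
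$M^\infty_{*-1}(A)$, hence in $M^d_{*-1}(A)$. So the image of $z$ in
$M^d_*(Y')$ lifts to $M^d_*(Y)$. In $M^\infty_*(Y)$ this lift differs from $y$
by a class from $M^\infty_*(A)$, and that class comes from $M^0_*(A)$.
\end{proof}

The next fact is known (compare \cite{BM}); we include the argument.

\begin{lemma}\label{section}
The map of spectra $M^\infty\to H$ has a section.
\end{lemma}

\begin{proof}
The $v_i$ have zero Hurewicz image modulo $p$, while $H_*(MU;\bbF_p)$ is free
over $P:=\bbF_p[x_m\mid m\neq p^i-1]$. By Baas's exact sequences,
$H_*(M^\infty;\bbF_p)$ is an iterated extension of shifted copies of
$H_*(MU;\bbF_p)$, so it is free over $P$ as well. Adding the $x_m$ as further
singularities gives $H$, and the same sequences show that
$$
H_*(M^\infty;\bbF_p)\otimes_P\bbF_p=H_*(H;\bbF_p).
$$
The Bockstein is $P$-linear, and the Bockstein homology of $H_*(H;\bbF_p)$ is
$\bbF_p\cdot1$. Filtering by powers of the augmentation ideal of $P$, we see
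that the Bockstein homology of $H_*(M^\infty;\bbF_p)$ is $P\cdot1$. It lies in
even degrees, so the Bockstein spectral sequence has no further differentials.
Therefore the Hurewicz map identifies $M^\infty_*$ with $H_*(M^\infty)$ modulo
torsion. A connective spectrum whose Hurewicz map is split injective is a wedge
of Eilenberg--MacLane spectra. The summand in degree zero gives the section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Clearly \ref{c4} implies \ref{c1}, and \ref{c1} implies \ref{c2} by Proposition
\ref{lower}.

Assume \ref{c2} and fix an odd prime $p$. Then $x$ lifts to $(K_d)_n(X_0)$. Each
quotient $K_j/K_{j-1}$ is a wedge of suspensions of $BP$. Each map
$X_i\to X_{i+1}$ is zero in $BP_*$, since $BP$ is a retract of the spectrum
$MU_{(p)}$. So the image of the lift in $(K_d)_n(X_1)$ comes from $K_{d-1}$, its
image in $(K_d)_n(X_2)$ comes from $K_{d-2}$, and finally its image in
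$(K_d)_n(X_{d+1})$ is zero. Thus the image of $x$ in $H_n(X_{d+1};\bbZ)$
vanishes at all odd primes. This is \ref{c3}.

Assume \ref{c3}. The classes which satisfy \ref{c4} form a subgroup under
disjoint union. It suffices to find, for each prime $p$, an integer $l$ prime to
$p$ such that $lx$ lies in this subgroup. For $p=2$ we use that an odd multiple
of any integral class is represented by an oriented manifold
\cite[Section 15]{CF}. Let $p$ be odd. The class $2^ax$ comes from the fiber $Y$
of $X_0\to X_{d+1}$, which has a filtration with quotients $A_0,\dots,A_d$. By
Lemmas \ref{layers} and \ref{section}, the map
$M^d_n(Y)\to H_n(Y;\bbZ_{(p)})$ is onto. So $x$ lies $p$-locally in the image of
$M^d_n(X)$, and we clear denominators.
\end{proof}

\section{Obstructions in low dimensions}

Fix an odd prime $p$ again. Since $C_j$ is $(c_j-1)$-connected, $o_j$ vanishes
on homology classes of dimension less than $c_j$. For spaces it vanishes in
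$j+1$ further dimensions.

\begin{proposition}\label{lowdim}
Let $X$ be a finite CW complex and $j\ge1$. If $n\le2(p+p^2+\dots+p^j)$, then
$o_j$ vanishes on $H_n(X;\bbZ)$.
\end{proposition}

For the proof write
$H_*(H;\bbF_p)=\bbF_p[\xi_1,\xi_2,\dots]\otimes\Lambda[\tau_1,\tau_2,\dots]$,
where $\xi_i$ and $\tau_i$ are the conjugates of Milnor's generators. They have
degrees $2p^i-2$ and $2p^i-1$, and we give both the weight $p^i$. We use the
following theorem of \cite{GJM}, see also \cite{CDGM}. For each $r\ge0$ there
are a connective $p$-complete spectrum $B$ and a map $g\colon B\to H\bbZ_p$ with
these properties.
\begin{enumerate}
\item[(i)] The map $g$ identifies $H_*(B;\bbF_p)$ with the span of the monomials
of weight at most $pr$.
\item[(ii)] For every CW complex $X$ and $n\le 2p(r+1)-1$, the map
$g_*\colon B_n(X)\to H_n(X;\bbZ_p)$ is onto.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{lowdim}]
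Put $r:=1+p+\dots+p^{j-1}$ and $c:=c_j=2pr-j$. After suspending $X$ we can
assume that $n=2pr=c+j$. Consider
$$
\Delta'\colon H\xrightarrow{o_j}C_j\to\Sigma^c\BPn{j}\to\Sigma^c\BPn{j-1}.
$$
By Lemma \ref{blocks}, the fiber of $C_j\to\Sigma^c\BPn{j-1}$ has no homotopy
below degree $c+2p^j-2$, which exceeds $n$. So it suffices to show that
$\Delta'(x)=0$ for $x\in H_n(X;\bbZ)$.

We compare $\Delta'$ with a second operation. Let $\beta$ be the Bockstein from
mod $p$ to integral homology, let $\chi$ be the conjugation of the Steenrod
algebra, and put
$$
\theta:=\beta\circ\chi(P^r)\circ\rho\colon H\to\Sigma^{2p^j-1}H .
$$
We claim that $\theta(x)=0$. In homology $\chi(P^r)$ induces the transpose of
$P^r$. Let $z:=\chi(P^r)\rho(x)\in H_{2r}(X;\bbF_p)$. For every torsion class
$w\in H^{2r}(X;\bbZ)$ we have
$$
\langle\rho w,z\rangle=\langle P^r\rho w,\rho x\rangle
=\rho\langle w^p,x\rangle=0 .
$$
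Taking for $w$ the Bockstein of a class $y\in H^{2r-1}(X;\bbQ/\bbZ)$ gives
$\langle y,\beta z\rangle=0$. As $y$ is arbitrary, $\beta z=0$, as claimed.

Next we compute the reduction of
$\Delta_{j-1}\theta\colon H\to\Sigma^c\BPn{j-1}$. Milnor's relations
$P^aQ_i=Q_iP^a+Q_{i+1}P^{a-p^i}$ and $Q_i^2=0$ from \cite{M} give, modulo the
right ideal generated by $Q_0$,
$$
P^rQ_0Q_1\cdots Q_{j-1}\equiv Q_1P^{r-1}Q_1\cdots Q_{j-1}
=Q_1Q_2P^{r-1-p}Q_2\cdots Q_{j-1}=\dots=Q_1\cdots Q_j .
$$
We apply $\chi$ and use $\chi(Q_i)=-Q_i$, $Q_0\rho=0$ and \eqref{milnor}. This
shows that, up to a unit,
\begin{equation}\label{second}
\rho\,\Delta_{j-1}\theta=Q_1\cdots Q_j\,\rho .
\end{equation}

Now take $g\colon B\to H\bbZ_p$ for our $r$. Let $\sigma(w)$ be the sum of the
digits of $w$ in base $p$. A monomial of weight $w$ with $a$ factors $\xi_i$ and
$b$ factors $\tau_i$ satisfies $a+b\ge\sigma(w)$. Its degree is therefore
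$$
2w-2a-b\le 2w-\sigma(w)-a .
$$
The function $2w-\sigma(w)$ is strictly increasing and takes the value $c$ at
$w=pr$. By (i), $H_*(B;\bbF_p)$ vanishes above degree $c$, and in degree $c$ it
is spanned by $\tau_1\cdots\tau_j$. Consequently
$$
[B,\Sigma^c\BPn{j-1}^\wedge_p]\cong H^c(B;\bbZ_p)
$$
is a cyclic $\bbZ_p$-module, generated by any element with non-zero reduction
modulo $p$. The operation $Q_1\cdots Q_j$ pairs non-trivially with
$\tau_1\cdots\tau_j$. So by \eqref{second} the element $\Delta_{j-1}\theta g$ is
a generator, and
$$
\Delta'g=\lambda\,\Delta_{j-1}\theta g\qquad\text{for some }\lambda\in\bbZ_p .
$$
By (ii), $x$ lies in the image of $g_*$. Hence, after $p$-completion,
$\Delta'(x)=\lambda\Delta_{j-1}\theta(x)=0$. Completion is injective on the
finitely generated $\bbZ_{(p)}$-module $\BPn{j-1}_j(X)$, so $\Delta'(x)=0$.
\end{proof}

\section{The maximal depth of a homology class}

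We can now prove the result announced at the beginning.

\begin{theorem}\label{main}
Let $n,k\ge0$.
\begin{enumerate}
\item\label{m1} Dimension: every $n$-dimensional integral homology class of a
finite CW complex has depth at most $\max\{0,\lfloor\log_3(n+2)\rfloor-1\}$.
\item\label{m2} Dimension and codimension: every $n$-dimensional integral
homology class of a closed oriented $(n+k)$-manifold is represented by a
join-like stratifold with a thin layering of length $D(n,k)$.
\item\label{m3} Sharpness: there are a closed oriented $(n+k)$-manifold $X$ and
a class $x\in H_n(X;\bbZ)$ of depth exactly $D(n,k)$. Moreover, in every
layering of every stratifold which represents $x$, the set $\st_j$ has
codimension at most $3^{j+1}-j-3$ for $1\le j\le D(n,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d$ be the bound in \ref{m1}. Then $n+2<3^{d+2}$, so for every odd prime $p$
$$
n\le3^{d+2}-3=2(3+\dots+3^{d+1})\le2(p+\dots+p^{d+1}).
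$$
By Proposition \ref{lowdim} all obstructions $o_{d+1}$ vanish, and Theorem
\ref{char} gives \ref{m1}.

For \ref{m2} put $j:=\max\{0,k-2\}$, and let $u\in H^k(X;\bbZ)$ be Poincar\'e
dual to the given class $x$. At every odd prime $o_{j+1}(u)=0$ by Proposition
\ref{vanish}. Since Poincar\'e duality commutes with maps of $R$-modules, also
$o_{j+1}(x)=0$. Together with \ref{m1} and Theorem \ref{char} this proves
\ref{m2}.

For \ref{m3} we can assume that $d:=D(n,k)\ge1$. Then $n\ge3^{d+1}-2$ and
$k\ge d+2$. Suppose first that both are equalities. We take $p=3$ and
$$
X:=L_0\times L_1\times\dots\times L_d,\qquad L_i:=S^{2\cdot3^i+1}/(\bbZ/3).
$$
This product of lens spaces has dimension $3^{d+1}+d=n+k$. We have
$$
H^*(L_i;\bbF_3)=\Lambda[a_i]\otimes\bbF_3[b_i]/(b_i^{3^i+1}),\qquad
Q_ja_i=b_i^{3^j},\quad Q_jb_i=0 .
$$
Let $u:=\beta(a_0a_1\cdots a_d)\in H^{k}(X;\bbZ)$. As the $Q_j$ are derivations,
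$$
Q_1\cdots Q_d\,\rho(u)=\sum_{\pi}\pm\prod_{i=0}^d b_i^{3^{\pi(i)}},
$$
where $\pi$ runs through the permutations of $\{0,\dots,d\}$. A term is non-zero
exactly if $\pi(i)\le i$ for all $i$, that is, if $\pi$ is the identity. So the
sum is non-zero.

To increase $n$, multiply $X$ with a sphere and pull $u$ back. To increase $k$,
multiply $X$ with a sphere and $u$ with the generator of its top cohomology. In
both cases $Q_1\cdots Q_d\rho(u)$ remains non-zero.

Let $x$ be Poincar\'e dual to $u$. By \eqref{milnor}, the operation
$Q_1\cdots Q_d\rho$ is induced by a map of $R$-modules which factors through
$o_d$. Hence $Q_1\cdots Q_d\rho(x)\ne0$ and $o_d(x)\neq0$. Since the $Q_i$
anticommute, also $Q_1\cdots Q_j\rho(x)\neq0$ for all $j\le d$. Both assertions
of \ref{m3} now follow from Proposition \ref{lower} and \ref{m2}.
\end{proof}

\begin{remark}
For $d=1$ the class in $L_0\times L_1$ is Thom's example \cite{T} with the
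smallest possible lens spaces, compare \cite{BHK}. Products of several lens
spaces are the standard source of large projective dimension in complex bordism,
compare \cite{CS,JW}. The case $d=2$ gives a $25$-dimensional class in a
$29$-dimensional manifold. In every stratifold which represents it, the singular
set is itself singular along a set of dimension at least $3$.
\end{remark}

\section{Smooth cycles of bounded depth}

Finally we return to smooth cohomology. In \cite{BKS}, a class in
$\widehat{SH}^k(X)$ is represented by a triple $(\st,f,\alpha)$. Here
$f\colon\st\to X$ is a proper oriented morphism from a regular stratifold of
dimension $\dim X-k$, and $\alpha$ is a current whose differential differs from
the current of integration over $(\st,f)$ by a smooth form. The manifold $X$
need not be compact or orientable.

\begin{theorem}
For every smooth manifold $X$, every class in $\widehat{SH}^k(X)$ is represented
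by a smooth cycle $(\st,f,\alpha)$ in which $\st$ has depth at most
$\max\{0,k-2\}$. If $X$ is closed and oriented of dimension $n+k$, then depth
$D(n,k)$ suffices. Both bounds are best possible.
\end{theorem}

\begin{proof}
It suffices to represent the underlying class $u\in H^k(X;\bbZ)$ by a cycle
$(\st,f)$ of the required depth. Indeed, the current of such a cycle is closed,
hence cohomologous to a smooth form, so the cycle extends to a smooth cycle. Two
smooth classes with the same underlying class differ by the action of a form,
and this action changes only $\alpha$ \cite{BKS}.

For closed oriented $X$ we apply Theorem \ref{main} and approximate the map by a
morphism \cite{K}. Now let $X$ be arbitrary. For $k=0$ the class $u$ is
represented by copies of the components of $X$. For $k\ge1$ the classifying map
of $u$ factors up to homotopy through a finite skeleton of $K(\bbZ,k)$. This
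skeleton is a homotopy retract of a closed oriented manifold $X'$, the double of
a regular neighborhood in Euclidean space. Hence $u=h^*u'$ for a smooth map
$h\colon X\to X'$ and some $u'\in H^k(X';\bbZ)$.

By Theorem \ref{main}, $u'$ is represented by a regular cycle of depth at most
$\max\{0,k-2\}$. We make it transverse to $h$ and pull it back as in \cite{BKS}.
The strata of the pull-back are the preimages of the original strata, so the
preimage of a layering is a layering. This gives the required cycle for $u$.

Every integral class has a smooth refinement, and $D(n,k)=\max\{0,k-2\}$ for
large $n$. So optimality follows from part \ref{m3} of Theorem \ref{main}.
\end{proof}

For example, every class in $\widehat{SH}^3(X)$, that is, every gerbe with
connection, has a cycle whose only singularities are cones on manifolds,
whatever the dimension of $X$.

\end{document}
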